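# The giant and the second largest cluster of the metric-graph free field on arbitrary finite graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study level-set percolation of the zero-average Gaussian free field on the metric graph of a finite graph with $n$ vertices and spectral gap $\lambda$. For bounded-degree expanders and a fixed level $h<0$, Goswami and Pal proved that there is a unique giant cluster and that all other clusters have size $O(\log n)$. We prove estimates with absolute constants for every finite connected graph and every $h<0$. They remove the degree assumption, determine the size of the giant explicitly, and give uniqueness as soon as $\lambda n\to\infty$, which is the optimal spectral condition. On bounded-degree expanders we show that the second largest cluster has order $h^{-2}\log(|h|^3n)$ all the way to the critical window. We also determine the largest capacity of a non-giant cluster up to $O_{\mathbb P}(h^{-2})$.

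## 1. Introduction

Let $G=(V,E)$ be a finite, simple, connected graph with $n\ge2$ vertices, degrees $d_x$ and minimum degree $\delta$. Put $q=\sum_xd_x$, $\mu_x=d_x/q$ and $\mu(f)=\sum_x\mu_xf(x)$. The normalized spectral gap $\lambda$ is the largest constant such that
$$\lambda\sum_xd_xf(x)^2\le\sum_{xy\in E}(f(x)-f(y))^2\qquad\text{whenever }\mu(f)=0.$$

The zero-average free field $\varphi$ has density proportional to $\exp(-\frac12\sum_{xy\in E}(\varphi_x-\varphi_y)^2)$ on $\{\mu(\varphi)=0\}$. We extend it by independent standard Brownian bridges to the metric graph $\widetilde G$, in which each edge is a unit interval.

We write the level as $h=-a$ with $a>0$. An edge is *open* if $\varphi\ge-a$ on all of it. Given the vertex values, this has probability $1-\exp(-2(\varphi_x+a)_+(\varphi_y+a)_+)$. Let $\mathscr C_1$ and $\mathscr C_2$ be the largest and second largest open clusters.

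### Previous results

The best previous results for this model assume that the degrees are at most $D$ and that $\lambda\ge\lambda_0>0$. Goswami and Pal [GP1] showed that the critical window has width $n^{-1/3}$, that $|\mathscr C_1|$ has order $n^{2/3}$ inside it, and that
$$\mathbb P(|\mathscr C_1|<can)\le C(a^3n)^{-1/15}\qquad(n^{-1/3}<a<1).\tag{1.1}$$
In [GP2, Theorem 1.1] they proved, with constants depending on $a,D,\lambda_0$, that
$$\mathbb P\big(|\mathscr C_1|<cn\ \text{ or }\ |\mathscr C_2|>C\log n\big)\le Cn^{-1/15}.\tag{1.2}$$

For the related vertex level-sets, Černý [Č] proved uniqueness of the giant on locally tree-like regular expanders. Conchon-Kerjan [CK] found the sizes of the two largest clusters on random regular graphs at a fixed level.

### New results

Let $g_x=\operatorname{Var}\varphi_x$, let $\Phi$ be the standard normal distribution function, and set
$$\Theta=\sum_{x\in V}\big(2\Phi(a/\sqrt{g_x})-1\big).$$

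**Theorem 1.** *There is an absolute constant $C$ such that the following hold for every $G$ and every $a>0$.*

*(a) For all $k\ge2$,*
$$\mathbb P(|\mathscr C_2|\ge k)\le\frac{Cn}{\lambda^{1/2}k^{3/2}}\exp\Big(-\frac{\lambda\delta a^2k}{40}\Big).$$

*(b)*
$$\mathbb E\Big[\big||\mathscr C_1|-\Theta\big|+|\mathscr C_2|\Big]\le C\min\bigg\{\sqrt{\frac n\lambda\Big(1+\frac1{a\sqrt\delta}\Big)},\ \frac{n}{(\lambda n)^{1/3}}\bigg\}.$$

**Corollary 2.**

*(i) Fix $a>0$ and assume $\lambda\ge\lambda_0$. Then (1.2) holds with no assumption on the degrees and with error $Cn^{-1/2}$. Moreover, $|\mathscr C_1|=\Theta+O_{\mathbb P}(\sqrt n)$.*

*(ii) For any sequence of graphs with $\lambda n\to\infty$ and any negative levels, $(|\mathscr C_1|-\Theta)/n$ and $|\mathscr C_2|/n$ tend to $0$ in probability. This is false if one only assumes that $\lambda n$ is bounded below.*

*(iii) Fix $a>0$ and $d\ge3$. On the torus $(\mathbb Z/N\mathbb Z)^d$, with high probability, $|\mathscr C_1|=(1+o(1))\Theta\ge cn$ and $|\mathscr C_2|\le C(\log n)^{d/(d-2)}$.*

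For the graphs of [GP2] we obtain two-sided results. Write $\mathcal E(f,u)=\int_{\widetilde G}\nabla f\,\nabla u$ and $\mathcal E(f)=\mathcal E(f,f)$. The *zero-average capacity* of [GP1] is
$$r(A)=\min\{\mathcal E(f):f|_A=1,\ \mu(f)=0\},$$
with $r(A)=\infty$ if $V\subset A$. Let $R_2$ be the largest capacity of a component of $\{\varphi\ge-a\}\subset\widetilde G$ that contains a vertex and does not contain $\mathscr C_1$. Set $R_2=0$ if there is no such component.

**Theorem 3.** *Assume that the degrees are at most $D$, that $\lambda\ge\lambda_0>0$ and that $0<a\le a_0$. Put $\Lambda=a^3n$. There are $c,C>0$, depending only on $D,\lambda_0,a_0$, such that the following hold.*

*(a) $\mathbb P(|\mathscr C_1|<can)\le Ce^{-c\Lambda}$.*

*(b) Along any sequence of graphs and levels with $\Lambda\to\infty$,*
$$R_2=\frac2{a^2}\Big(\log\Lambda-\frac52\log\log\Lambda+O_{\mathbb P}(1)\Big),$$
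*and with high probability*
$$c\,a^{-2}\log\Lambda\le|\mathscr C_2|\le C\,a^{-2}\log\Lambda.$$

Part (a) makes (1.1) exponential. Together with Theorem 1(a), it allows any negative power of $n$ on the right of (1.2).

In the setting of (b) we have $\Theta\asymp an$, and Theorem 1(b) gives $|\mathscr C_1|=\Theta\,(1+O_{\mathbb P}(\Lambda^{-1/2}))$. These are the scales of the barely supercritical Erdős–Rényi graph [B, Ł]. The expansion of $R_2$ does not depend on the graph. We determine the volume $|\mathscr C_2|$ only up to constants.

### Method

We use no sprinkling. The field $\varphi+a$ has $\mu$-average exactly $a$. We show that a cluster of capacity much larger than $a^{-2}$ carries most of this average, except with exponentially small probability. Conditionally on such a cluster, too little is left for a second one.

Several ingredients come from earlier work. The sign symmetry of metric-graph clusters is due to Lupu [Lu]. On transient graphs, change-of-level formulas involving the capacity, and the analogue of the formula for $\Theta$, appear in work of Drewitz, Prévost and Rodriguez [DPR1, DPR2]. Zhang [Z] proves a related law of large numbers on slabs. Section 5 uses the exploration martingale of [LW, DW], in the zero-average form introduced in [GP1]. We use neither (1.1) nor (1.2).

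In Sections 2–4, constants are absolute except in the proof of Corollary 2.

## 2. An exact formula for sign clusters

### Capacity

All sets $A,B\subset\widetilde G$ below are finite unions of points and closed intervals. Call $A$ *proper* if $V\not\subset A$, and write $|A|=|A\cap V|$. Let $H$ be the Hilbert space of finite-energy functions with $\mu(f)=0$, with inner product $\mathcal E$. It is the Cameron–Martin space of $\varphi$. Put $H_A=\{u\in H:u|_A=0\}$.

For proper $A$, let $f_A$ be the minimizer defining $r(A)$. In particular $f_\varnothing=0$ and $r(\varnothing)=0$. By minimality, $f_A\perp H_A$. Hence, for proper sets $A\subset A'$,
$$f_{A'}-f_A\in H_A,\qquad\mathcal E(f_{A'},f_A)=r(A),\qquad\mathcal E(f_{A'}-f_A)=r(A')-r(A).\tag{2.1}$$

The definition of $\lambda$ gives
$$r(A)\ge\lambda\sum_{x\in A\cap V}d_x,\qquad\operatorname{Var}\sum_xu_x\varphi_x\le\frac1\lambda\sum_x\frac{u_x^2}{d_x}.\tag{2.2}$$
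Also $g_x=\sup_{f\in H}f(x)^2/\mathcal E(f)$. Testing with $1_{\{x\}}-\mu_x$, extended linearly, and using $\mu_x\le\frac12$, we get
$$\frac1{4d_x}\le g_x=\frac1{r(\{x\})}\le\frac1{\lambda d_x}.\tag{2.3}$$

### Fields with a boundary

Let $B$ be proper, possibly empty, and let $b\ne0$. Let $\mathbb P_b^B$ be the law of
$$\psi=b(1-f_B)+\varphi^B,$$
where $\varphi^B$ is the centered Gaussian field with Cameron–Martin space $H_B$. Thus $\psi|_B=0$ and $\mu(\psi)=b$. We omit $B$ when it is empty, so $\mathbb P_a$ is the law of $\varphi+a$.

For $u\in\mathbb R^{V\setminus B}$, let $\mathcal E_B(u)$ be the least energy of an extension of $u$ that vanishes on $B$. Under $\mathbb P_b^B$, the vertex values have density proportional to $e^{-\mathcal E_B(u)/2}$ on $\{\mu(u)=b\}$. They are interpolated by Brownian bridges outside $B$. The minimum of $\mathcal E_B$ on $\{\mu(u)=\beta\}$ is $r(B)\beta^2$, so
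$$\int_{\{\mu(u)=\beta\}}e^{-\mathcal E_B(u)/2}\,du=c(B)\,e^{-r(B)\beta^2/2}\qquad(\beta\in\mathbb R).\tag{2.4}$$

Almost surely $\psi_x\ne0$ for every $x\in V\setminus B$. The *sign cluster* $K_x$ is the closure of the component of $\{\psi\ne0\}$ containing $x$. From now on "cluster" means sign cluster, and sums over $K$ run over the distinct sets $K_x$. A cluster has a sign $\sigma_K$, a mass $w_K$ and a signed mass $W_K$, where
$$w_K=\sum_{x\in K\cap V}\mu_x|\psi_x|,\qquad W_K=\sigma_Kw_K.$$
Note that $\sum_KW_K=b$. Under $\mathbb P_a$, the open clusters are the vertex sets of the positive clusters, together with singletons at the negative vertices.

The *shape* of $K$ consists of the set $K$ and the values of $|\psi|$ at its vertices.

**Lemma 4.** *Fix a nonempty $S\subset V\setminus B$ and let $U=\bigcup_{x\in S}K_x$. Let $\xi$ and $\sigma$ be the shapes and signs of the distinct clusters forming $U$, and let $W$ be their total signed mass. There is a measure $\nu$, not depending on $b$ or $\sigma$, such that on the event that $B\cup U$ is proper,*
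$$\mathbb P_b^B(d\xi,\sigma)=\exp\Big(\tfrac12r(B)b^2-\tfrac12r(B\cup U)(b-W)^2\Big)\,\nu(d\xi).\tag{2.5}$$
*On this event $W\ne b$ almost surely, and given $(\xi,\sigma)$ the field $\psi1_{U^c}$ has law $\mathbb P^{B\cup U}_{b-W}$. Off this event, $W=b$.*

*Proof.* Cut $\widetilde G\setminus B$ at the vertices into segments. Let $p_t$ be the $N(0,t)$ density. Let $\ell_v$ be the density of the hitting time of $0$ for Brownian motion started at $v>0$.

Before normalization, a segment of length $s$ with ends $x,y$ has weight $p_s(\psi_x-\psi_y)$. Fix the vertex set $A=U\cap V$ and the set of edges contained in $U$. Decomposing paths at their first zeros gives the following weights.

- An edge $xy$ contained in $U$ has ends of equal sign and weight $p_1(|\psi_x|-|\psi_y|)-p_1(|\psi_x|+|\psi_y|)$.
- A segment with $x\in A$ and $y\notin A$, whose first zero is at distance $t$ from $x$, has weight $\ell_{|\psi_x|}(t)\,p_{s-t}(\psi_y)\,dt$.
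- A segment with $x,y\in A$ that is not contained in $U$, whose first zeros are at distances $t,t'$ from its ends, has weight $\ell_{|\psi_x|}(t)\,\ell_{|\psi_y|}(t')\,p_{s-t-t'}(0)\,dt\,dt'$.
- All other segments keep their weights.

The pieces of path outside $B\cup U$ are unconditioned bridges. The product of the weights is a function of $\xi$ times $e^{-\mathcal E_{B\cup U}(u)/2}$, where $u$ lists the remaining vertex values. The constraint $\mu(\psi)=b$ becomes $\mu(u)=b-W$. This identifies the conditional law.

Apply (2.4) to the integral over $u$ and to the normalizing constant of $\mathbb P_b^B$. This gives (2.5). On the proper event $W$ has a density, so $W\ne b$ almost surely. The last assertion follows from $\sum_KW_K=b$. ∎

Taking $S=\{x\}$ and $K=K_x$ gives
$$\mathbb E_b^B[\sigma_K\mid\text{shape of }K]=\tanh\big(b\,r(B\cup K)\,w_K\big).\tag{2.6}$$
This also holds when $B\cup K$ is not proper, with $\tanh(\pm\infty)=\pm1$. Multiply by $\mu_x|\psi_x|$, sum over $x$ and take expectations. We obtain
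$$\mathbb E_b^B\sum_Kw_K\tanh\big(b\,r(B\cup K)\,w_K\big)=b.\tag{2.7}$$

## 3. A bound for non-giant clusters on every graph

We work under $\mathbb P_a$. Let $K_*$ be the cluster of largest signed mass, with ties broken by a fixed rule. It is positive.

Call $K$ *heavy* if $w_K\ge2a/3$ and $a^2r(K)\ge1$. This is a property of the shape. Call $K$ *minor* if it is not heavy or if $K\ne K_*$. Thus at most one cluster is not minor.

**Proposition 5.** *For every $x\in V$ and $R>0$,*
$$\mathbb P_a\big(K_x\text{ is minor},\ r(K_x)\ge R\big)\le\frac{C}{\sqrt{g_xR}}\,e^{-a^2R/20}.$$

*Proof.* Write $K=K_x$ and $r=r(K)$.

**Step 1: a bound without the exponential factor.** We claim that for every $b>0$,
$$\mathbb P_b(r\ge R)\le Cg_x^{-1/2}\big(b+R^{-1/2}\big).\tag{3.1}$$

Let $t=R^{-1/2}$. At a positive level, a negative cluster is proper and satisfies $(b+t-W_K)^2\ge(b-W_K)^2+t^2$. So (2.5) gives
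$$\mathbb P_{b+t}(\psi_x<0)\le\mathbb E_b\big[e^{-rt^2/2};\,\psi_x<0\big].$$
It follows that
$$(1-e^{-1/2})\,\mathbb P_b(\psi_x<0,\ r\ge R)\le\mathbb P(-b-t\le\varphi_x<-b)\le t/\sqrt{g_x}.$$
The right side of (2.6) is nonnegative, so $\mathbb E_b[\sigma_K;\,r\ge R]\le\mathbb E_b\sigma_K\le b/\sqrt{g_x}$. Since $1=2\cdot1_{\{\psi_x<0\}}+\sigma_K$, we get (3.1).

This proves the proposition when $a^2R\le1$. Assume now that $a^2R>1$, and put $b'=2a/3$.

**Step 2: small signed mass.** If $W_K\le b'$, then $K$ is proper and $(a-W_K)^2\ge(b'-W_K)^2+a^2/9$. By (2.5),
$$\mathbb P_a(W_K\le b',\ r\ge R)\le e^{-a^2R/18}\,\mathbb P_{b'}(r\ge R).\tag{3.2}$$

**Step 3: large signed mass.** Suppose $W_K>b'$ and $r\ge R$. Then $K$ is heavy. If it is minor, it is proper and some other cluster $K'$ has $W_{K'}>b'$. Let $N$ be the number of such other clusters.

Given the shape and sign of $K$, the remaining field has law $\mathbb P_b^K$ with $b=a-W_K<a/3$. For a cluster $K'$ counted by $N$, the set $K\cup K'$ is proper, because $W_{K'}\ne b$. Moreover $r(K\cup K')\ge r$ and
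$$(b-W_{K'})^2\ge(b'-W_{K'})^2+(b'-b)^2.$$
The ratio of the densities (2.5) at $b$ and at $b'$ is therefore at most
$$\exp\Big(\frac r2\big(b^2-b'^2-(b'-b)^2\big)\Big)=e^{-rb'(b'-b)}\le e^{-2a^2R/9}.$$
Hence $\mathbb E_b^KN\le e^{-2a^2R/9}\,\mathbb E_{b'}^KN$. By (2.7), $\mathbb E_{b'}^KN\le1/\tanh(b'^2R)\le C$. We conclude that
$$\mathbb P_a(K\text{ is minor},\ W_K>b',\ r\ge R)\le Ce^{-2a^2R/9}\,\mathbb P_a(r\ge R).\tag{3.3}$$

Add (3.2) and (3.3), apply (3.1), and use $(1+a\sqrt R)e^{-a^2R/18}\le Ce^{-a^2R/20}$. ∎

**Proof of Theorem 1(a).** For $k\ge1$ and $j\ge0$, let $N_{k,j}$ be the number of vertices in minor clusters with $|K|\ge k$ and $a^2r(K)\ge j$.

At least half of the vertices of a cluster have degree at most twice the average degree in that cluster. By (2.2), each such vertex $x$ satisfies $r(K)\ge\lambda d_x|K|/2$. Apply Proposition 5 at each $x$ with $R=\max\{\lambda d_xk/2,\ j/a^2\}$. By (2.3) we have $g_xR\ge\lambda k/8$, so
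$$\mathbb EN_{k,j}\le\frac{Cn}{\sqrt{\lambda k}}\exp\Big(-\max\Big\{\frac{\lambda\delta a^2k}{40},\ \frac j{20}\Big\}\Big).\tag{3.4}$$
If $|\mathscr C_2|\ge k\ge2$, then $N_{k,0}\ge k$. Markov's inequality finishes the proof. ∎

## 4. The size of the giant

We compare $|\mathscr C_1|$ with
$$\Sigma=\sum_x\operatorname{sgn}\psi_x=\sum_K\sigma_K|K|.$$
Clearly $\mathbb E\Sigma=\Theta$. We also have
$$\operatorname{Var}\Sigma\le4n/\lambda.\tag{4.1}$$

To see this, let $\varrho$ be the correlation matrix of $(\varphi_x)_{x\in V}$. By (2.2) and (2.3), its operator norm is at most $4/\lambda$. By the Schur product theorem, the same bound holds for its entrywise powers. Expand $\operatorname{sgn}\psi_x$ in normalized Hermite polynomials of $\varphi_x/\sqrt{g_x}$, with coefficients $\alpha_{x,j}$. Then
$$\operatorname{Var}\Sigma=\sum_{j\ge1}\sum_{x,y}\alpha_{x,j}\alpha_{y,j}\varrho_{xy}^j\le\frac4\lambda\sum_{x,j}\alpha_{x,j}^2\le\frac{4n}\lambda.$$

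The next lemma shows that the signs of small clusters nearly cancel.

**Lemma 6.** *Let $R\le\lambda q/4$. Let $F\ge0$ be a bounded function of the shape of a cluster that vanishes when $r(K)>R$. Then*
$$\mathbb E_a\Big(\sum_K\sigma_KF(K)\Big)^2\le(1+16a^2R)\,\mathbb E_a\sum_KF(K)^2.$$

*Proof.* Consider distinct clusters $K,K'$ of capacity at most $R$, with masses $w,w'$.

The function $u=\min\{1,\max\{f_K,f_{K'}\}\}$ equals $1$ on $K\cup K'$ and has energy at most $2R$. Also
$$\mu(u)\le\tfrac12\mu(|f_K-f_{K'}|)\le\sqrt{R/(\lambda q)}\le\tfrac12.$$
Thus $K\cup K'$ is proper. Testing with $(u-\mu(u))/(1-\mu(u))$ gives $\rho:=r(K\cup K')\le8R$.

Put $\tau=\tanh(\rho aw)$, $\tau'=\tanh(\rho aw')$ and $\gamma=\tanh(\rho ww')$. Apply Lemma 4 with two starting vertices. Given the two shapes, the signs have law proportional to
$$(1+\tau\sigma)(1+\tau'\sigma')(1-\gamma\sigma\sigma').$$
So the conditional mean of $\sigma\sigma'$ is $(\tau\tau'-\gamma)/(1-\tau\tau'\gamma)$. This is at most $\tau\tau'$, and it is nonpositive if $w\ge a$ or $w'\ge a$.

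Now use $2F(K)F(K')\tau\tau'\le F(K)^2\tau'^2+F(K')^2\tau^2$. The off-diagonal terms of the square contribute at most
$$\mathbb E_a\sum_{K:\,w<a}F(K)^2\sum_{K'\ne K:\,\rho\le8R}\tau'^2.$$

Condition on the shape and sign of $K$. The remaining field has law $\mathbb P_b^K$ with $b=a-W_K\in(0,2a)$. Since $\tanh(z)/z$ decreases for $z>0$,
$$\tau'^2\le\rho aw'\tanh(2a\rho w')\le16a^2R\,\frac{w'\tanh(b\rho w')}{b}.$$
By (2.7), the inner sum has conditional expectation at most $16a^2R$. ∎

**Proof of Theorem 1(b).** Fix $k_0\in[1,\infty]$ and put
$$Q=\sum_{1\le k\le k_0}\frac n{\sqrt{\lambda k}}\,e^{-\lambda\delta a^2k/80}.$$
Summing (3.4) over $k\le k_0$ gives
$$\mathbb E\sum_{K\text{ minor}}|K|^2\,1\{|K|\le k_0,\ a^2r(K)\ge j\}\le CQe^{-j/40}.\tag{4.2}$$

Let $\Gamma$ be the size of the non-minor cluster, or $0$ if there is none. Then $\Sigma-\Gamma=\sum_{K\text{ minor}}\sigma_K|K|$. Place each minor cluster in the first of the following classes that applies.

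1. $|K|>k_0$. By (3.4), the expected total size is at most $Cn/\sqrt{\lambda k_0}$.
2. $r(K)>\lambda q/4$. By Proposition 5, the expected total size is at most $C\sum_x\sqrt{d_x/(\lambda q)}\le C\sqrt{n/\lambda}$.
3. $K$ is heavy. By (2.7), the expected number of heavy clusters is at most $C$. By Cauchy–Schwarz and (4.2), the expected total size of this class is at most $C\sqrt Q$.
4. All remaining minor clusters.

A cluster that is not heavy is automatically minor, so membership in class 4 depends only on the shape. For integers $j\ge0$, let $T_j$ be the sum of $\sigma_K|K|$ over the clusters of class 4 with $j\le a^2r(K)<j+1$. Apply Lemma 6 with $R=\min\{(j+1)/a^2,\lambda q/4\}$. Together with (4.2), it gives
$$\mathbb ET_j^2\le C(j+1)e^{-j/40}Q.$$
Hence $\sum_j\mathbb E|T_j|\le C\sqrt Q$.

Let $m$ be the largest size of a minor cluster, or $0$ if there is none. Then $0\le|\mathscr C_1|-\Gamma\le m$ and $|\mathscr C_2|\le m$. By (3.4) and (4.2), $\mathbb Em\le C\sqrt Q+Cn/\sqrt{\lambda k_0}$. Combining these bounds with (4.1),
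$$\mathbb E\Big[\big||\mathscr C_1|-\Theta\big|+|\mathscr C_2|\Big]\le C\Big(\sqrt{n/\lambda}+\sqrt Q+\frac n{\sqrt{\lambda k_0}}\Big).$$

For $k_0=\infty$ we have $Q\le Cn/(\lambda a\sqrt\delta)$, which gives the first bound.

The second bound is trivial if $\lambda n<1$. Otherwise take $k_0=n^{2/3}\lambda^{-1/3}$, which is at least $1$ because $\lambda\le2$. Then $Q\le2n\sqrt{k_0/\lambda}=2k_0^2$, and the other two terms are at most $k_0$. ∎

**Proof of Corollary 2.** (i) By (2.3), $\Theta\ge n(2\Phi(a\sqrt\lambda)-1)$. Apply Theorem 1 and Markov's inequality.

(ii) The convergence follows from Theorem 1(b). For the counterexample, join the centres of two equal stars by an edge. This graph has diameter $3$, so $\lambda\ge1/(3q)\ge1/(6n)$.

It is a tree, so the edge increments of $\varphi$ are independent standard normal variables. If $\xi$ is the central increment, the values at the centres are $\pm\xi/2+o_{\mathbb P}(1)$. For fixed $a$, with probability bounded below, both centres have $\psi\in[a/2,2a]$ and the central edge is closed. By the law of large numbers, each centre is then joined to a positive fraction of its leaves with high probability.

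(iii) The Sobolev inequality on the torus states that $\|f\|_{\ell^{2d/(d-2)}(V)}^2\le C\mathcal E(f)$ for $f\in H$. It gives $r(A)\ge c|A|^{1-2/d}$, and in particular $g_x\le C$ and $\Theta\ge cn$. Proposition 5 and a union bound give the estimate on $\mathscr C_2$. Since $\lambda n\asymp N^{d-2}\to\infty$, part (ii) gives the estimate on $\mathscr C_1$. ∎

## 5. Bounded-degree expanders

We now assume the hypotheses of Theorem 3. Constants may depend on $D,\lambda_0,a_0$. By (2.3), $g_x\asymp1$.

### 5.1. Two elementary bounds

For a union $U$ of clusters, let $\chi_U$ equal $1$ at the vertices within distance $1$ of $U\cap V$, equal $0$ at the other vertices, and be linear on edges. Then $\chi_U=1$ on $U$. Testing with $(\chi_U-\mu(\chi_U))/(1-\mu(\chi_U))$ and using (2.2), we get
$$\lambda_0|U|\le r(U)\le C|U|\qquad\text{when }|U|\le cn.\tag{5.1}$$
In particular, every cluster satisfies $|K|\ge c\min\{r(K),n\}$.

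For a deterministic set $S$ of $k$ vertices, (2.2) and a union bound over signs give
$$\mathbb P\Big(\sum_{x\in S}d_x|\varphi_x|>uk\Big)\le2^ke^{-\lambda_0u^2k/(2D)}\qquad(u>0).\tag{5.2}$$

### 5.2. The exploration martingale

For nonempty proper $A$, let $\mathsf h_Au$ be the function that equals $u$ on $A$ and is harmonic elsewhere. For $u$ of finite energy,
$$r(A)\,\mu(\mathsf h_Au)=\mathcal E(f_A,u)+r(A)\,\mu(u).\tag{5.3}$$
To check this, we may assume $\mu(u)=0$. Then $u-\mathsf h_Au+\mu(\mathsf h_Au)(1-f_A)$ lies in $H_A$, so it is orthogonal to $f_A$. Also $\mathcal E(f_A,\mathsf h_Au)=0$, since $1-f_A$ vanishes on $A$. These two facts give (5.3).

Under $\mathbb P_b^B$, define for nonempty proper $A\supset B$
$$t(A)=r(A)-r(B),\qquad M(A)=r(A)\,\mu(\mathsf h_A\psi).$$

To *explore* $K_x$, start from $A=B\cup\{x\}$, which we assume is proper. Repeatedly choose, in a fixed order, a vertex of $A\setminus B$ and an unexplored edge direction at it. Extend $A$ continuously in that direction until it meets a zero of $\psi$ or the other endpoint. After finitely many steps, $A=B\cup K_x$. We may then add the first undiscovered vertex and continue.

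Put $t_x=t(B\cup\{x\})$ and $\zeta_x=r(B\cup K_x)-r(B)$.

**Lemma 7** (cf. [GP1, Section 6]). *On an enlarged filtered probability space there is a Brownian motion $X$ with drift $b$ and $X_0=0$, such that $M(A)=X_{t(A)}$ for every proper set $A$ met by the exploration. Moreover, $\zeta_x$ is a stopping time.*

*Proof.* Consider deterministic sets first. By (5.3) and (2.1), $M(A)$ has mean $bt(A)$, and its centered part is represented by $f_A-f_B\in H_B$. For $A\subset A'$, the centered part of $M(A')-M(A)$ is represented by $f_{A'}-f_A$, which vanishes on $A$. This increment is therefore independent of $\psi|_A$. Its law is $N(b\Delta,\Delta)$, where $\Delta=t(A')-t(A)$.

By the strong Markov property of Brownian bridges, the same holds conditionally at the start of each step. During an edge step, $t(A)$ and $M(A)$ vary continuously, and the step ends at a stopping time. So $M-bt$ is a continuous local martingale with clock $t$. The clock tends to infinity if the exploration approaches the last vertex of $V$.

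Adding a starting vertex produces a Gaussian increment whose variance is determined by the past. We interpolate it by an independent Brownian bridge. The Dubins–Schwarz theorem now gives $X$. ∎

The field has constant sign on $K_x$ and vanishes on its boundary. By the maximum principle, $\psi_x>0$ if and only if $X_{t_x}>0$. In that case,
$$X>0\text{ on }[t_x,\zeta_x),\qquad X_{\zeta_x}=r(B\cup K_x)\,w_{K_x}\ \text{ if }\zeta_x<\infty.\tag{5.4}$$

We need three standard facts for $b>0$. First, from height $y>0$, the process $X$ hits $0$ with probability $e^{-2by}$. Second, the martingale $e^{-bX_t+b^2t/2}$ gives
$$\mathbb P(X_t\le0\text{ for some }t\ge s)\le e^{-b^2s/2}.\tag{5.5}$$
Third, let $T$ be the first zero of $X$ after time $t_0>0$. The arcsine law and Girsanov's theorem give, for $s\ge t_0$,
$$P(b,t_0,s):=\mathbb P(X_{t_0}>0,\ s\le T<\infty)=\int_s^\infty\frac{\sqrt{t_0}\,e^{-b^2t/2}}{2\pi t\sqrt{t-t_0}}\,dt.\tag{5.6}$$
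We use the notation $P(b,t_0,s)$ for this probability also when $s<t_0$. By (5.5), it is always at most $e^{-b^2s/2}$.

### 5.3. Proof of Theorem 3(a)

We may assume that $\Lambda$ is large. Let $k=\lfloor c_1an\rfloor<n$, with $c_1$ small. Explore the clusters one after another under $\mathbb P_a$.

The set of the first $k$ discovered vertices is determined by the open or closed outcomes of at most $Dk$ edge steps. It therefore has at most $2^{Dk}$ possible values. By (5.2), with probability at least $1-e^{-k}$, the sum of $\mu_x|\psi_x|$ over this set is at most $Ck/n$. Here $C$ does not depend on $c_1$, so we can choose $c_1$ to make $Ck/n\le a/2$.

Apply (5.5) to $X_t-at/2$. With probability at least $1-e^{-\lambda_0a^2k/16}$, we have $X_t>at/2$ for all $t\ge\lambda_0k/2$.

Suppose both events occur. Whenever the explored set satisfies $k/2\le|A|\le k$,
$$\mu(\mathsf h_A\psi)>a/2\ge\sum_{x\in A\cap V}\mu_x\psi_x.$$
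By the maximum principle, $\psi$ is then positive somewhere on $\partial A$. So the cluster being explored is positive and unfinished. This holds throughout the period in which $k/2\le|A|\le k$, and hence $|\mathscr C_1|\ge k/2$. The two error probabilities sum to at most $Ce^{-c\Lambda}$. ∎

### 5.4. Proof of Theorem 3(b)

Put $L=\log\Lambda$, fix $z\in\mathbb R$, and set
$$R=\frac2{a^2}\Big(L-\frac52\log L+z\Big),\qquad\bar R=\frac{40L}{a^2},\qquad p=\frac{e^{-a^2R/2}}{\pi a^2R^{3/2}}.$$
Constants below do not depend on $z$, although the $o(1)$ terms may. We have
$$R\asymp\bar R=o(an),\qquad\log n\le C\bar R,\qquad np/R\asymp e^{-z}.\tag{5.7}$$
The middle bound follows from $\log n=L+3\log(1/a)$.

**Step 1: reduction to a counting problem.** Take $k=\lceil\bar R/\lambda_0\rceil$. There are at most $nD^{2k}$ connected sets of $k$ vertices, and every smaller connected set lies in one of them. By (5.2), for a large constant $C_0$, the event
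$$\mathcal A=\{w_K\le\eta\text{ for every cluster with }r(K)\le\bar R\},\qquad\eta:=C_0\bar R/n,$$
has probability at least $1-n^{-2}$. Note that
$$\eta/a\to0,\qquad a\eta R\le CL^2/\Lambda\to0.\tag{5.8}$$

By Proposition 5 and (5.1), the expected number of minor clusters with $r(K)>\bar R$ is at most $Cn\bar R^{-3/2}e^{-2L}\le C/\Lambda$. Together with part (a) and (2.2), this shows that with high probability the cluster of $\mathscr C_1$ is the only one with capacity above $\bar R$.

Call $K$ *good* if it is positive, $R\le r(K)\le\bar R$ and $w_K\le\eta$. Good clusters have size of order $R$. Let $Z$ be the number of vertices in good clusters. The events $\{R_2\ge R\}$ and $\{Z>0\}$ differ by an event of probability $o(1)$.

**Step 2: the first moment.** By (5.6) and (5.8),
$$P(b,t_0,s)=(1+o(1))\sqrt{t_0}\,p\tag{5.9}$$
uniformly for $b\in[a-\eta,a]$, bounded $t_0$, and $|s-R|\le CR/L^2$.

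Let $(B,b)$ be either $(\varnothing,a)$, or $(K,a-w_K)$ for a good cluster $K$. Suppose $y\notin B$ and $K_y$ is good. By (5.1) and (5.4), $X_{\zeta_y}\le C\eta R=o(1/a)$. From such a height, $X$ later hits zero with probability $1-o(1)$. The strong Markov property gives, uniformly in $B$, $y$ and $s$,
$$\mathbb P_b^B(K_y\text{ is good},\ \zeta_y\ge s)\le(1+o(1))\,P(b,t_y,s).\tag{5.10}$$

For the matching lower bound take $B=\varnothing$, so that $t_y=1/g_y$. Let $T'$ be the first zero of $X_t-\eta t$ after $t_y$. Consider the event
$$\big\{X_{t_y}>\eta t_y,\ \ T'\in[R,2R],\ \ X\text{ has a zero in }[T',T'+a^{-2}]\big\}.$$
Given the first two conditions, $X_{T'}\le2\eta R=o(1/a)$, so the third holds with probability $1-o(1)$ by Brownian scaling. By (5.6) and (5.9) with drift $a-\eta$, the event has probability $(1+o(1))\sqrt{t_y}\,p$.

On this event, (5.4) shows that $K_y$ is positive and $\zeta_y\le2R+a^{-2}\le\bar R$. If $\mathcal A$ also occurs, then $X_{\zeta_y}\le\eta\zeta_y$. This forces $\zeta_y\ge T'\ge R$, so $K_y$ is good. Since $\mathbb P(\mathcal A^c)=o(p)$, we conclude that
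$$\mathbb EZ=(1+o(1))\,p\sum_yg_y^{-1/2}\asymp Re^{-z}.\tag{5.11}$$

**Step 3: the effect of one good cluster on capacities.** Fix a good cluster $K$ and put $b=a-w_K$. In this step and the next, $t_y$ and $\zeta_y$ refer to $B=K$. Define
$$\omega(y)=\sum_e\int_e\big(|\nabla f_K|^2+f_K^2\big),$$
where the sum is over edges with an endpoint within distance $1$ of $y$. The spectral gap and the degree bound give $\sum_y\omega(y)\le CR$.

For another good cluster $K'$, write $\omega(K')=\sum_{y\in K'\cap V}\omega(y)$ and $u=\chi_{K'}f_K$. Then
$$\mathcal E(u)\le2\omega(K'),\qquad|\mu(u)|\le Cn^{-1}\sqrt{R\,\omega(K')}.$$
Since $u=f_K$ on $K'$, identity (5.3) gives
$$\mathcal E(f_{K'},f_K)=\mathcal E(f_{K'},u)+r(K')\mu(u)\le C\sqrt{R\,\omega(K')}.$$
Expand $\mathcal E(f_{K\cup K'}-f_K-f_{K'})\ge0$ using (2.1). This yields
$$r(K\cup K')-r(K)\ge r(K')-2\mathcal E(f_K,f_{K'})\ge R-C_1\sqrt{R\,\omega(K')}.\tag{5.12}$$

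Next we control $t_y$. For $y\notin K$, put $g_y^K=\sup_{u\in H_K}u(y)^2/\mathcal E(u)$. By (2.1),
$$t_y=(1-f_K(y))^2/g_y^K.$$

Let $H'\subset H$ consist of the functions that vanish on the finite set $(K\cap V)\cup\partial K$. Its codimension is at most $CR$. Setting a function of $H'$ to zero on $K$ preserves its vertex values and does not increase its energy. So $g_y^K$ is also the supremum over $H'$.

If $(e_i)$ is an orthonormal basis of $(H')^\perp$, it follows that $g_y-g_y^K=\sum_ie_i(y)^2$. Each $e_i$ satisfies $\sum_ye_i(y)^2\le1/\lambda_0$. Therefore
$$\sum_{y\notin K}\big(g_y-g_y^K+f_K(y)^2\big)\le CR.$$
Call $y$ *exceptional* if its summand exceeds $1/L$. There are at most $CRL$ exceptional vertices. All other $y\notin K$ satisfy $t_y=(1+o(1))/g_y$, uniformly.

**Step 4: the second moment.** We claim that, uniformly over good $K$,
$$\mathbb E_b^KZ\le(1+o(1))\,\mathbb EZ+CR.\tag{5.13}$$
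On the left, $Z$ counts the vertices in good clusters of the remaining field.

At most $C$ disjoint clusters satisfy $\omega(K')>R/(4C_1^2)$. The good ones among them contribute at most $CR$.

By (5.12), every vertex $y$ of any other good cluster has $\zeta_y\ge R/2$. By (5.10) and (5.5), for large $\Lambda$,
$$\mathbb P_b^K(K_y\text{ is good},\ \zeta_y\ge R/2)\le\Lambda^{-1/3}.\tag{5.14}$$
We cover these remaining vertices by three groups.

- Exceptional vertices contribute at most $CRL\Lambda^{-1/3}=o(R)$ in expectation.
- A good cluster with $\omega(K')>R/L^4$ has $|K'|\le CL^4\omega(K')$. By (5.14), such clusters contribute at most $CL^4\Lambda^{-1/3}\sum_y\omega(y)=o(R)$ in expectation.
- For every vertex $y$ not yet counted, (5.12) gives $\zeta_y\ge R-C_1R/L^2$, and $t_y=(1+o(1))/g_y$. By (5.9)–(5.11), these vertices contribute at most $(1+o(1))\mathbb EZ$ in expectation.

This proves (5.13). By Lemma 4,
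$$\mathbb EZ^2=\sum_x\mathbb E\Big[1_{\{K_x\text{ good}\}}\big(|K_x|+\mathbb E^{K_x}_{a-w_{K_x}}Z\big)\Big]\le(1+o(1))(\mathbb EZ)^2+CR\,\mathbb EZ.$$

**Step 5: conclusion.** Chebyshev's inequality and (5.11) give $\mathbb P(Z=0)\le Ce^z+o(1)$. Since $Z>0$ implies $Z\ge cR$, Markov's inequality gives $\mathbb P(Z>0)\le Ce^{-z}$. By Step 1,
$$\limsup\mathbb P(R_2<R)\le Ce^z,\qquad\limsup\mathbb P(R_2\ge R)\le Ce^{-z}$$
for every fixed $z$. This proves the expansion of $R_2$. Finally, (2.2) and (5.1) give $cR_2\le|\mathscr C_2|\le R_2/\lambda_0$ with high probability. ∎
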